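\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}

\title{\sffamily\bfseries Rank stability in cyclotomic towers via $2$-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p$, we construct infinitely many elliptic curves $E/\Q$ of positive rank with $E(\Q(\mu_{p^\infty})) = E(\Q)$. For odd $p$ these curves have rank one. We obtain rank one curves with the same property for every procyclic extension of $\Q$ that ramifies at finitely many primes. The proof treats all layers of the tower by $2$-descent, combining bounds for class groups of cyclotomic fields with linear patterns in the primes.
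\end{abstract}

\section{Introduction}
\subsection{History of the problem}
In 1972, Mazur \cite{Ma} asked how the Mordell--Weil group of an abelian variety grows in a cyclotomic tower. For an elliptic curve $E/\Q$ the growth eventually stops: by the work of Kato \cite{Ka} and Rohrlich \cite{Ro}, the group $E(\Q(\mu_{p^\infty}))$ is finitely generated. This leaves open whether, for a given $p$, some curve of positive rank has no growth at all. Curves that keep a positive rank in a prescribed extension, finite or infinite, are also a basic tool in Diophantine definability \cite{Sh, MRSh, PV}.

The usual approach is $p$-adic. At a good ordinary prime, the rank over the cyclotomic $\Z_p$-extension is at most the Iwasawa $\lambda$-invariant. This bound equals $\rk E(\Q)$ if the $p$-part of the Tate--Shafarevich group is trivial, the normalized $p$-adic regulator is a unit, and some local conditions hold; see Ray \cite{Ray}, and \cite{GP, KLS} for related applications of Iwasawa theory. One can test these hypotheses for a particular $p$, but it is not known how to meet them in general.

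If the curve is fixed and the field may vary, then many extensions without rank growth are available, by Mazur--Rubin \cite{MR2} and Fischer--Nordentoft \cite{FN}. For a prescribed field less is known. Mazur--Rubin \cite{MR1} treated cyclic extensions of prime degree, assuming finiteness of Tate--Shafarevich groups. Unconditional results for quadratic extensions are due to Koymans--Pagano \cite{KP}, to Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS} (for abelian varieties) and to Zywina \cite{Zy1}. To our knowledge, the question has remained open for general $p$, even for the cyclotomic $\Z_p$-extension of $\Q$.

\subsection{Our results}
We answer it for every prime. Throughout, \emph{infinitely many} curves means infinitely many $j$-invariants.

\begin{theorem}
\label{tMain1}
Let $p$ be a prime. There are infinitely many elliptic curves $E/\Q$ of positive rank such that
$$
E(\Q(\mu_{p^\infty})) = E(\Q).
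$$
If $p$ is odd, then they can be chosen with $E(\Q) \cong \Z \times (\Z/2\Z)^2$.
\end{theorem}

For odd $p$, this is a case of our second result.

\begin{theorem}
\label{tMain2}
Let $L/\Q$ be a Galois extension with procyclic Galois group, ramified at finitely many primes. There are infinitely many elliptic curves $E/\Q$ such that
$$
E(L) = E(\Q) \cong \Z \times (\Z/2\Z)^2.
$$
\end{theorem}

For instance, $L$ may be the compositum of the cyclotomic $\Z_p$-extensions for all $p$ in a finite set, which may contain $2$.

Some hypothesis on the Galois group is to be expected, since the parity conjecture gives every $E/\Q$ even rank over $\Q(\sqrt{13}, \sqrt{17})$; compare \cite{DD}. We do not determine the rank in Theorem \ref{tMain1} when $p = 2$, and we do not treat $\Q(\mu_{N^\infty})$ when $N$ has several prime factors.

\subsection{Descent in an infinite tower}
We have to show that no non-trivial character $\chi$ of $\Gal(L/\Q)$ occurs in $E(L)$. Our curves lie in the family
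$$
y^2 = x(x - DA)(x + DB), \qquad D = k(k-1)(kA + B),
$$
with $k$ fixed. It carries the point $(kDA, D^2A)$, and its discriminant is built from four linear forms, whose values we control with the Green--Tao theorem. The technique of combining an explicit point, linear patterns of primes and $2$-descent is due to Koymans--Pagano \cite{KP}. Zywina \cite{Zy1, Zy2} developed it for non-isotrivial families.

A curve has only finitely many bad primes, and we face infinitely many characters. We therefore divide the characters into two ranges.

For $\chi$ of large order, we bound the size of a Selmer group by a constant that depends on neither $\chi$ nor the curve, whereas a point of infinite order would make this group large. When $4$ divides the order of $\chi$, the descent has to be carried out modulo $1 + i$. This modulus is small enough to hide the varying bad primes and large enough to detect a point. The bound rests on a theorem of Friedman \cite{Fr} and on the position of one $2$-torsion point at the places $2$ and $\infty$. The latter condition comes from Greenberg's criterion for $\mu = 0$ in \cite[Section 5]{Gr}.

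The remaining characters are finite in number. We lower their Selmer ranks one prime at a time, in the manner of Mazur--Rubin \cite{MR1}. Our primes $r$ have multiplicative reduction of type $I_{4n}$. Such a prime affects $\chi$ only if $\chi(r) = 1$ and the reduction is split, or $\chi(r) = -1$ and it is non-split. This lets us treat the characters in turn without disturbing those already treated, including the infinitely many of large order.

\subsection{Layout of the paper}
Section \ref{sRed} reduces both theorems to Theorem \ref{tChar}, a statement about character twists. Section \ref{sBack} contains the facts on class groups and Selmer groups that we need. In Section \ref{sFam} we introduce the family, dispose of the characters of large order, and describe the effect of adding one bad prime. We prove Theorem \ref{tChar} in Section \ref{sProof}. The input from additive combinatorics is in Appendix \ref{sApp}.

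\section{Initial reductions}
\label{sRed}
From now on, $L$ is either a field as in Theorem \ref{tMain2} or the field $\Q(\mu_{2^\infty})$. Put $G := \Gal(L/\Q)$ and fix a multiple $N$ of $4$ with $L \subseteq \Q(\mu_{N^\infty})$. A \emph{character} is a continuous homomorphism $\chi: G \to \overline{\Q}_2^{\,\ast}$ of finite order. For a prime $v \nmid N$, we write $\chi(v)$ for its value at the Frobenius element. The characters with $\chi^2 = 1$ form a finite group $\Psi$, which we view inside $\Q^\ast/\Q^{\ast 2}$.

Let $\Z[\chi]$ be the ring generated by the values of $\chi$, with $G_\Q$ acting through $\chi$. For an elliptic curve $E/\Q$, let $E_\chi := \Z[\chi] \otimes E$ be the twist constructed in \cite{MRSi}. It is an abelian variety over $\Q$ with an action of $\Z[\chi]$, and $E_\chi(\overline{\Q}) = \Z[\chi] \otimes E(\overline{\Q})$ as Galois modules. Thus $E_\chi(\Q)$ is infinite exactly when $\chi^{-1}$ occurs in $E(L) \otimes \overline{\Q}_2$. As this representation is defined over $\Q$, the condition depends only on $\ker \chi$.

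Suppose that $E[2] \subseteq E(\Q)$. We call an odd prime $z$ a \emph{twisting prime} if $E/\Q_z$ is a ramified quadratic twist of a curve with good reduction. The reduction type is then $I_0^\ast$, and $E[2]$ maps isomorphically onto the component group. This gives a Galois equivariant decomposition
\begin{equation}
\label{eTwisting}
E(\Q_z^{\nr}) = E[2] \times U,
\end{equation}
where $U$ is uniquely divisible by every integer prime to $z$. In particular, the image of $E(\Q_z)$ in $H^1(\Q_z, E[2])$ equals the image of $E[2]$, and it contains no non-trivial unramified class.

\begin{theorem}
\label{tChar}
There are infinitely many elliptic curves $E/\Q$ with $E[2] \subseteq E(\Q)$ such that:
\begin{itemize}
\item[(i)] $E_\chi(\Q)$ is finite for every character $\chi \neq 1$;
\item[(ii)] $\rk E(\Q) \geq 1$, with equality if $G$ is procyclic;
\item[(iii)] $E$ has at least two twisting primes $z \nmid N$, and no quadratic subfield of $L$ splits at all of them.
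\end{itemize}
\end{theorem}

\begin{proof}[Proof that Theorem \ref{tChar} implies Theorems \ref{tMain1} and \ref{tMain2}]
Applying \eqref{eTwisting} at two primes from (iii), we find $E(L)^{\mathrm{tors}} = E[2]$. By (i), the group $G$ acts trivially on $E(L) \otimes \Q$. Hence for $Q \in E(L)$, the map $\sigma \mapsto \sigma Q - Q$ is a homomorphism $G \to E[2]$. So $2Q \in E(\Q)$, and $\Q(Q)$ is a multiquadratic subfield of $L$. By \eqref{eTwisting}, every prime in (iii) splits completely in $\Q(Q)$. Therefore $Q \in E(\Q)$.
\end{proof}

\section{Background theory}
\label{sBack}
\subsection{Class groups}
We use the following extension of the theorems of Ferrero--Washington and Washington.

\begin{theorem}[Friedman \cite{Fr}]
\label{tFriedman}
Let $N_0$ be an odd positive integer. There are integers $\lambda, \nu, n_0$ such that for all $m, n \geq n_0$, the class number of $\Q(\mu_{2^n N_0^m})$ has $2$-adic valuation $\lambda n + \nu$.
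\end{theorem}

Recall also that every prime has an open decomposition group in $\Gal(\Q(\mu_{N^\infty})/\Q)$.

\begin{corollary}
\label{cClass}
Let $S$ be a finite set of primes. There is a constant $C = C(N, S)$ with the following property. Let $F \subseteq L$ be a totally real number field, and consider the homomorphisms $G_F \to \FF_2$ that are unramified at all finite places not above $S$. At most $C$ of them are trivial at every real place, and at most $C$ of them are trivial at every $2$-adic place.
\end{corollary}

\begin{proof}
Let $N_0$ be the odd part of $N$, and take $m, n \geq n_0 \geq 1$. The field $F_{m,n} := \Q(\mu_{2^n N_0^m})$ has odd degree over $F_{n_0, n}$. So $\Cl(F_{n_0,n})[2^\infty]$ embeds in $\Cl(F_{m,n})[2^\infty]$, and by Theorem \ref{tFriedman} the two groups are equal. The $\Z_2$-tower $(F_{n_0,n})_n$ has $\mu = 0$, so its class groups have bounded $2$-rank \cite[Proposition 13.23]{Wa}. Hence the same holds for all the $F_{m,n}$.

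Choose $F_{m,n} \supseteq F$. An abelian extension of $F$ that is unramified at the finite places becomes everywhere unramified over $F_{m,n}$. Moreover, the $2$-rank of $\Gal(F_{m,n}/F)$ is bounded in terms of $N$. It follows that the $2$-rank $\rho^+$ of the narrow class group $\Cl^+(F)$ is bounded.

The number of primes of $F$ above $S$ is also bounded. Hence a subgroup of bounded index in the second group of homomorphisms is unramified at all finite places, and has order at most $2^{\rho^+}$.

For the first group, let $V \subseteq F^\ast/F^{\ast 2}$ consist of the classes with even valuation everywhere, and let $V^+$ be its totally positive part. By Kummer theory it suffices to bound $V^+$. We have $\dim V = [F : \Q] + \dim \Cl(F)/2$, so the exact sequence
$$
0 \to V^+ \to V \to \{\pm 1\}^{[F : \Q]} \to \Cl^+(F)/2 \to \Cl(F)/2 \to 0
$$
gives $\dim V^+ = \rho^+$.
\end{proof}

\subsection{Elliptic curves}
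Let $E$ be given by $y^2 = (x - e_1)(x - e_2)(x - e_3)$, and put $T_j := (e_j, 0)$. Indices of the $e_j$ and $T_j$ are read modulo $3$. We use the $T_j$ to identify the $2$-torsion of all such curves.

Let $M$ be a Galois module killed by $2$. For a class $c$ with coefficients in $M \otimes E[2]$, we write $c_j$ for its image under the map $M \otimes E[2] \to M$ with kernel $M \otimes T_j$. Then $c_1 + c_2 + c_3 = 0$, and any two of the $c_j$ determine $c$. When $M = \FF_2$, we regard the $c_j$ as square classes and write them multiplicatively. The Kummer map satisfies $\delta(x, y)_j = x - e_j$ for $x \neq e_j$, see \cite[Proposition X.1.4]{Si}.

\begin{lemma}
\label{lMult}
Let $r$ be an odd prime and let $e_1, e_2, e_3 \in \Z_r$. Suppose that $e_{j+1} - e_{j+2}$ has valuation $n \geq 1$ and that $e_{j+1} - e_j$ is a unit. Put $\mathcal{K} := \delta(E(\Q_r))$.
\begin{itemize}
\item[(a)] If $e_{j+1} - e_j$ is a square, then $\mathcal{K} = \{c : c_j = 1\}$.
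\item[(b)] If $e_{j+1} - e_j$ is not a square and $n$ is even, then $\mathcal{K} = H^1_{\nr}(\Q_r, E[2])$.
\item[(c)] If $n = 1$, then $\mathcal{K}$ is generated by $\delta(T_{j+1})$ and the non-trivial unramified class with $c_j = 1$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\mathcal{K}$ has order $4$, and the reduction type is $I_{2n}$. A point with non-singular reduction gives an unramified class with $c_j = 1$. A point reducing to the node has $c_j = e_{j+1} - e_j$. This proves (a). It also proves (c), because $T_{j+1}$ then generates the component group.

In (b) the reduction is non-split, so rational points lie on the components $0, n \in \Z/2n\Z$. As $n$ is even, every rational point is divisible by $2$ over $\Q_r^{\nr}$.
\end{proof}

\subsection{Selmer groups of character twists}
Let $E/\Q$ be as above and let $\chi$ be a character. The inclusion $\Z[\chi] \subseteq \overline{\Q}_2$ singles out a prime $\fp$ above $2$. Let $\fm$ be the $\fp$-part of the ideal $(1 + i)$ if $4$ divides the order of $\chi$, and let $\fm := \fp$ otherwise.

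For $\fa \in \{\fp, \fm\}$, put $M_\fa := \Z[\chi]/\fa$. Since $2 \in \fa$, there is an isomorphism $E_\chi[\fa] \cong M_\fa \otimes E[2]$, which we fix independently of $E$. For a field $K \supseteq \Q$, the isogeny with kernel $E_\chi[\fa]$ gives
\begin{equation}
\label{eKummer}
E_\chi(K)/\fa E_\chi(K) \cong \ker\left(H^1(K, E_\chi[\fa]) \to H^1(K, E_\chi)\right).
\end{equation}
Write $\cL_v$ for this kernel when $K = \Q_v$. Let $\Sel_\fa(E, \chi) \subseteq H^1(\Q, E_\chi[\fa])$ be the Selmer group defined by the $\cL_v$, and abbreviate $\Sel(E, \chi) := \Sel_\fp(E, \chi)$.

Dimensions are taken over the field $\Z[\chi]/\fp$. Put $t(\chi) := \dim E_\chi(\Q)[\fp]$. This is $2$ if the order of $\chi$ is a power of $2$ (including $\chi = 1$), and $0$ otherwise. By \eqref{eKummer},
\begin{equation}
\label{eRankBound}
\mathrm{rk}_{\Z[\chi]} \, E_\chi(\Q) \leq \dim \Sel(E, \chi) - t(\chi).
\end{equation}
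If $\chi^2 = 1$, then $E_\chi$ is a quadratic twist of $E$ and $\Sel(E, \chi)$ is its $2$-Selmer group.

\begin{lemma}
\label{lLocal}
Let $\fa \in \{\fp, \fm\}$.
\begin{itemize}
\item[(a)] Suppose that $\chi$ takes values in $\{\pm 1\}$ on a decomposition group at the place $v$. Let $E'/\Q_v$ be the corresponding quadratic twist of $E$. Then $\cL_v = M_\fa \otimes \delta(E'(\Q_v))$.
\item[(b)] Let $v \nmid N$ be a prime. If $E$ has good reduction at $v$, or if $\chi(v) \neq \pm 1$, then $\cL_v = H^1_{\nr}(\Q_v, E_\chi[\fa])$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), we have $E_\chi \cong \Z[\chi] \otimes E'$ over $\Q_v$, with trivial action on the first factor.

For (b), put $W := E_\chi[\fp^\infty]$. As $v$ is odd, $\cL_v$ consists of the Kummer classes of points in the finite group $H^0(\Q_v, W)$. Its order is therefore $|H^0(\Q_v, E_\chi[\fa])|$, which is the order of the unramified subgroup. So it is enough to show that these classes are unramified. This is clear for good reduction.

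Now let $\zeta := \chi(v) \neq \pm 1$, so that $\zeta - 1$ has smaller $\fp$-adic valuation than $2$. A lift $\sigma$ of Frobenius acts on the $\fp$-adic Tate module as $\zeta$ times a matrix congruent to $1$ modulo $2$. Hence $\sigma - 1$ is $\zeta - 1$ times an automorphism, and $\zeta - 1$ kills $H^0(\Q_v, W)$.

Either $\zeta - 1$ is a unit at $\fp$, or $\zeta$ has $2$-power order at least $4$. In the second case both $\zeta - 1$ and $\fa$ divide $1 + i$. In either case $(\zeta - 1)\fa$ divides $2$ at $\fp$. So the division points that define our Kummer classes lie in $W[2]$, which is unramified at $v$.
\end{proof}

The Weil pairing identifies the Cartier dual of $E_\chi[\fp]$ with $M_\fp^\vee \otimes E[2]$, where $M_\fp^\vee := \mathrm{Hom}(M_\fp, \FF_2)$. Let $\Sel^\ast(E, \chi)$ be the Selmer group in this module defined by the annihilators of the $\cL_v$.

\begin{lemma}
\label{lDual}
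We have $\dim \Sel^\ast(E, \chi) = \dim \Sel(E, \chi)$. If the order of $\chi$ is a power of $2$, then the two groups are equal.
\end{lemma}

\begin{proof}
By \eqref{eKummer}, the difference $\dim \cL_v - \dim H^0(\Q_v, E_\chi[\fp])$ is $0$ at odd primes and $1$ at $v = 2$. By Lemma \ref{lLocal}(a), it is $-1$ at $v = \infty$. The module and its dual both have invariants of dimension $t(\chi)$. The first claim now follows from the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}.

The second claim is local Tate duality if $\chi^2 = 1$. Otherwise $\Z[\chi] = \Z[\zeta]$ with $\zeta$ of order $2^a \geq 4$, and $\fp = (1 - \zeta)$. The form $2^{1-a} \mathrm{Tr}(x \bar{y})$ on $\Z[\zeta]$ is unimodular, positive definite and invariant under $G$, so it defines a principal polarization of $E_\chi$. The dual of the endomorphism $1 - \zeta$ is its unit multiple $1 - \zeta^{-1}$. The induced pairing on $E_\chi[\fp] = \FF_2 \otimes E[2]$ is the Weil pairing. By local Tate duality, each $\cL_v$ is its own annihilator.
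\end{proof}

Let $r \nmid N$ be a prime of good reduction with $\chi(r) = \pm 1$. We write $\Sel(E, \chi; r, j)$ for the group obtained from $\Sel(E, \chi)$ by changing the local condition at $r$ to ``$c_j$ is trivial''.

\begin{lemma}
\label{lLower}
Suppose that there are $c \in \Sel(E, \chi)$ and $c^\ast \in \Sel^\ast(E, \chi)$ such that $c_j$ and $c_j^\ast$ are both non-trivial at $r$. Then $\Sel(E, \chi; r, j)$ is a proper subgroup of $\Sel(E, \chi)$.
\end{lemma}

\begin{proof}
A class $c' \in \Sel(E, \chi; r, j)$ has the form $x \otimes T_j$ at $r$. By global reciprocity, $x$ pairs trivially with every scalar multiple of $c_j^\ast$. These multiples fill out $H^1_{\nr}(\Q_r, M_\fp^\vee)$, so $x$ is unramified and $c' \in \Sel(E, \chi)$. The inclusion is proper because it misses $c$.
\end{proof}

\section{Selmer ranks in a family}
\label{sFam}
\subsection{Admissible pairs}
Let $g \in G$ generate an open subgroup. We say that a prime $v \nmid N$ has \emph{class $g$} if its Frobenius generates the same closed subgroup as $g$. For $\epsilon = \pm 1$, we then have $\chi(v) = \epsilon$ if and only if $\chi(g) = \epsilon$.

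This is an open condition on the Frobenius. Indeed, let $b$ be the product of the finitely many primes that divide the order of $G$. Then every element of the open coset $g \overline{\langle g^b \rangle}$ generates $\overline{\langle g \rangle}$.

Let $\gamma$ be a topological generator of $G$ if $G$ is procyclic, and let $\gamma := 5 \in \Z_2^\ast = G$ if $L = \Q(\mu_{2^\infty})$. In both cases
\begin{equation}
\label{eGamma}
\chi(\gamma) = \pm 1 \Longleftrightarrow \chi^2 = 1.
\end{equation}
We fix the following data, in this order.
\begin{itemize}
\item Distinct primes $\ell_1, \ell_2$ of class $\gamma$, and an integer $k \geq 2$ with $v_{\ell_1}(k) = v_{\ell_2}(k - 1) = 1$.
\item A finite set $Z$ of primes not dividing $Nk(k-1)$, such that no non-trivial element of $\langle \Psi, -1, k, k - 1 \rangle \subseteq \Q^\ast/\Q^{\ast 2}$ is a square modulo every $z \in Z$.
\item Positive integers $A_0, B_0$ with $A_0$ odd and $v_2(A_0 + B_0) = 4$, such that $z \nmid A_0$ and $v_z(kA_0 + B_0) = 1$ for all $z \in Z$.
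\end{itemize}
Define the linear forms
$$
L_1 := B, \qquad L_2 := A + B, \qquad L_3 := A, \qquad L_4 := kA + B,
$$
and let $S$ be the set of primes dividing $6Nk(k-1) \prod_i L_i(A_0, B_0)$. To a pair $(A, B)$ we attach the curve $E = E_{A,B}$ with
$$
e_1 := DA, \qquad e_2 := 0, \qquad e_3 := -DB, \qquad D := k(k-1)L_4.
$$
Thus $e_{j+1} - e_{j+2} = \pm DL_j$. We also put
$$
s_1 := 1 - k, \qquad s_2 := k, \qquad s_3 := k(k-1), \qquad J_j := \{e_{j+1} - e_j, \ e_{j+2} - e_j, \ s_j\}.
$$
The product $\eta_j$ of the three elements of $J_j$ is given, up to squares, by
$$
\eta_1 = (1 - k)L_2L_3, \qquad \eta_2 = -kL_1L_3, \qquad \eta_3 = k(k-1)L_1L_2.
$$
Substitution gives the following two facts.
\begin{itemize}
\item[$(F1)$] On the line $L_j = 0$, where $j \leq 3$, the three elements of $J_j$ agree up to squares.
\item[$(F2)$] On the line $L_4 = 0$, each $\eta_j$ is a square.
\end{itemize}

\begin{mydef}
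A pair $(A, B)$ of positive integers is \emph{admissible} if
$$
L_i(A, B) = L_i(A_0, B_0) \, \rho_i^2 \, q_i \qquad (1 \leq i \leq 4),
$$
where the $q_i$ are primes of class $\gamma$, the $\rho_i$ are positive integers with $\rho_4 = 1$, and these eight numbers are pairwise coprime and prime to $S$. The primes $r \mid \rho_j$ are the \emph{auxiliary primes of type $j$}. The \emph{sign} of such a prime is the Legendre symbol $\epsilon_r := (s_j/r)$. We write $R$ for the set of all auxiliary primes.
\end{mydef}

Admissible pairs exist. To see this, choose $(u_p) \in \prod_{p \mid N} \Z_p^\ast$ mapping to $\gamma$, and put $u_p := 1$ for the other $p \in S$. Then apply Corollary \ref{cGT} to the points $u_p(A_0, B_0)$ with $p \in S$.

\begin{lemma}
\label{lAdm}
Let $(A, B)$ be admissible and let $\fa \in \{\fp, \fm\}$.
\begin{itemize}
\item[(a)] Every prime in $Z \cup \{q_4\}$ is a twisting prime, and $\rk E(\Q) \geq 1$.
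\item[(b)] Let $r \in R$ have type $j$. If $\chi(r) = \epsilon_r$, then $\cL_r$ consists of the classes with $c_j$ trivial. Otherwise $\cL_r$ is the unramified subgroup.
\item[(c)] Let $c \in \cL_\infty$. If $\chi$ is even, then $c_3$ is trivial. If $\chi$ is odd, then $c_1$ is trivial.
\item[(d)] Over $\Q_2$, some quadratic twist of $E$ has good ordinary reduction, with $T_2$ in the kernel of reduction.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The primes in question divide $D$ exactly once and do not divide $L_1L_2L_3$. By \eqref{eTwisting}, we get $E(\Q)^{\mathrm{tors}} = E[2]$. So the point $(kDA, D^2A)$ has infinite order.

(b) If $\chi(r) \neq \pm 1$, use Lemma \ref{lLocal}(b). Otherwise, by $(F1)$, the curve $E'$ of Lemma \ref{lLocal}(a) has split reduction exactly when $\chi(r) = \epsilon_r$. Since $v_r(L_j)$ is even, parts (a) and (b) of Lemma \ref{lMult} apply.

(c) We have $e_1 > e_2 > e_3$. Hence $x \geq e_3$ on $E(\mathbb{R})$, and twisting by $-1$ reverses the order of the roots. Now use Lemma \ref{lLocal}(a).

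(d) Choose the sign so that $(\alpha, \beta) := \pm(A, A + B)$ has $\alpha \equiv 1 \bmod 4$. Then $E$ is a twist of $y^2 = x(x + \alpha)(x + \beta)$, with $T_2$ corresponding to $(-\alpha, 0)$. The substitution $x = 4X$, $y = 8Y + 4X$ gives
$$
Y^2 + XY = X^3 + \tfrac{\alpha + \beta - 1}{4} X^2 + \tfrac{\alpha \beta}{16} X.
$$
As $v_2(\beta) = 4$, this model has good ordinary reduction. The point $T_2$ has $X = -\alpha/4 \notin \Z_2$.
\end{proof}

\subsection{Characters of large order}
The exceptional set in the next result is fixed before any auxiliary prime is chosen.

\begin{proposition}
\label{pTail}
There is a finite set $\mathcal{X}_0 \supseteq \Psi$ of characters, depending only on $L$ and $S$, with the following property. Let $(A, B)$ be admissible and let $\chi \notin \mathcal{X}_0$. If $\chi(r) \neq \epsilon_r$ for all $r \in R$, then $E_\chi(\Q)$ is finite.
\end{proposition}

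\begin{proof}
Suppose that $\chi^2 \neq 1$ and that $\chi(r) \neq \epsilon_r$ for all $r \in R$. Put $M := M_\fm$. We claim that $|\Sel_\fm(E, \chi)|$ is bounded in terms of $L$ and $S$.

The claim implies the proposition. Indeed, if $E_\chi(\Q)$ is infinite, then \eqref{eKummer} gives
$$
|\Sel_\fm(E, \chi)| \geq |M| \geq 2^{[\Q_2(\chi) : \Q_2]/2}.
$$
This bounds the order of $\chi$, and $G$ has finitely many characters of each order.

We now prove the claim. Let $c \in \Sel_\fm(E, \chi)$. By Lemma \ref{lLocal}(b), equation \eqref{eGamma} and Lemma \ref{lAdm}(b), the class $c$ is unramified at every prime outside $S$. Let $H \subseteq H^1(\Q, M)$ be the group of classes unramified at these primes. Let $H_\infty$ and $H_2$ be the subgroups of classes that are trivial at $\infty$ and at $2$ respectively. By Lemma \ref{lAdm}(c), we have $c_3 \in H_\infty$ or $c_1 \in H_\infty$, according to the parity of $\chi$. So it suffices to bound $|H_\infty|$, $|H_2|$ and the number of possible restrictions of $c_2$ to $\Q_2$.

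Note that the Galois submodules of $M$ are the ideals of the ring $M$. They are totally ordered, and each is a cyclic $\FF_2[G]$-module.

We begin with the restriction of $c_2$. Lemma \ref{lAdm}(d) gives an equivariant reduction map $E(\overline{\Q}_2) \to \widetilde{E}$. Here $\widetilde{E}$ is the group of $\overline{\FF}_2$-points of an ordinary curve, with the Galois action twisted by a quadratic character. On $2$-torsion this map is $E[2] \to E[2]/\langle T_2 \rangle$.

The group $Y := H^0(\Q_2, \Z[\chi] \otimes \widetilde{E})$ is finite. By functoriality of the Kummer map, the restriction of $c_2$ lies in the image of $Y/\fm Y$. This image has order at most
$$
|Y/\fm Y| = |Y[\fm]| = |H^0(\Q_2, M)|.
$$
Let $G_2 \subseteq G$ be the decomposition group at $2$. Then $H^0(\Q_2, M)$ is a cyclic $\FF_2[G/G_2]$-module, so its order is at most $2^{[G : G_2]}$.

To bound $H_\infty$ and $H_2$, let $F \subseteq L$ be the field cut out by $M$. It is cyclic over $\Q$, and it is totally real because $2M = 0$. The kernel of restriction to $F$ has order
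$$
|H^1(\Gal(F/\Q), M)| = |\widehat{H}^0(\Gal(F/\Q), M)| \leq |M^G| \leq 2.
$$
A class in $H_\infty$ restricts to an equivariant homomorphism $G_F \to M$. By Corollary \ref{cClass}, all these homomorphisms factor through a single quotient of $G_F$ of order at most $C$. Their images are ideals of order at most $C$, so they all lie in the largest such ideal. Hence $|H_\infty| \leq 2C^C$. The same argument applies to $H_2$.
\end{proof}

Define the \emph{height} of a character $\chi$ to be the order of $\chi(\gamma)$. Fix a common multiple $n$ of the heights of the characters in $\mathcal{X}_0$. Let $\mathcal{X}$ be the finite set of characters whose height divides $n$.

\subsection{Adding an auxiliary prime}
\begin{lemma}
\label{lAdd}
Let $(A, B)$ be admissible, let $j \leq 3$, and let $r \notin S \cup R \cup \{q_1, \dots, q_4\}$ be a prime. Suppose that the three elements of $J_j$ have the same Legendre symbol $\epsilon$ modulo $r$. Then there is an admissible pair $(A', B')$, with $q_1', \dots, q_4'$ arbitrarily large, such that:
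\begin{itemize}
\item[(i)] its auxiliary primes are those of $(A, B)$, with the same types, together with $r$, which has type $j$ and sign $\epsilon$;
\item[(ii)] each $q_i'/q_i$ is a square in $\Q_v$ for all $v \in S \cup R \cup \{r\}$;
\item[(iii)] for $\chi \in \mathcal{X}$ and $v \in S \cup R \cup \{\infty\}$, the curves $E_{A,B}$ and $E_{A',B'}$ give the same subgroup $\cL_v \subseteq H^1(\Q_v, M_\fp \otimes E[2])$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $e \geq 1$ with $r^{2e}$ very close to $1$ at the primes dividing $N$. Choose $(A_r, B_r) \in \Z_r^2$ at which $L_j$ has valuation $2e$ and the other three forms are units.

By $(F1)$, the elements of $J_j$ have equal symbols modulo $r$ at $(A_r, B_r)$, as they do at $(A, B)$. Up to squares and constants, the quotients of these elements are the products $L_iL_l$ with $i, l \neq j$. Hence the three ratios $L_i(A_r, B_r)/L_i(A, B)$ with $i \neq j$ lie in the same square class. After scaling $(A_r, B_r)$ by a unit, they are squares. After moving $(A_r, B_r)$ by a multiple of $r^{2e}$, the ratio for $i = j$ is a square too.

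Apply Corollary \ref{cGT} with the point $(A_r, B_r)$ at $r$ and the point $(A, B)$ at the primes in $S \cup R$. This gives (i) and (ii). By our choice of $e$, the prime $q_i'$ is close to $q_i$ at the primes dividing $N$, so it has class $\gamma$.

Part (iii) holds at $\infty$ by Lemma \ref{lLocal}(a). For the other places, it suffices to show that $\cL_v$ is a locally constant function of $(A, B)$. The varieties $E_\chi$ form an abelian scheme over $\{L_1L_2L_3L_4 \neq 0\}$ whose $\fp$-torsion is the fixed module $M_\fp \otimes E[2]$. Each of the finitely many classes $c \in H^1(\Q_v, M_\fp \otimes E[2])$ defines a torsor under this scheme, and $c \in \cL_v$ exactly when the fibre has a $\Q_v$-point. This condition is open by smoothness and closed by properness.
\end{proof}

Lemma \ref{lAdd} does not control the symbols $(q_i'/q_l')$. Two special auxiliary primes will make them irrelevant.

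\begin{mydef}
An admissible pair is \emph{rigid} if it is equipped with auxiliary primes $m_1, m_2$ of class $\gamma^2$ such that, for $j = 1, 2$:
\begin{itemize}
\item[$(R1)$] $m_j$ has type $j$;
\item[$(R2)$] $-1$ and all primes in $S \cup R$ other than $m_j$ are squares modulo $m_j$;
\item[$(R3)$] $q_1, \dots, q_4$ are non-squares modulo $m_j$.
\end{itemize}
\end{mydef}

The primes $m_j$ have sign $1$. By \eqref{eGamma}, we have $\chi(m_j) = 1$ exactly when $\chi^2 = 1$.

\begin{lemma}
\label{lRigid}
Rigid pairs with $R = \{m_1, m_2\}$ exist.
\end{lemma}

\begin{proof}
Start from an admissible pair with $R = \emptyset$. The element $\gamma^2$ acts trivially on every quadratic subfield of $L$, and the $q_i$ are unramified in $L$. So the Chebotarev density theorem gives a new prime $m_1$ of class $\gamma^2$ satisfying $(R2)$ and $(R3)$. Each element of $J_1$ involves an even number of the $q_i$, and is therefore a square modulo $m_1$. Add $m_1$ with Lemma \ref{lAdd}, and then find and add $m_2$ in the same way. Conditions $(R2)$ and $(R3)$ persist by quadratic reciprocity and Lemma \ref{lAdd}(ii).
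\end{proof}

\begin{proposition}
\label{pStep}
In Lemma \ref{lAdd}, suppose that $(A, B)$ is rigid and that $m_1, m_2$ are squares modulo $r$. Then $(A', B')$ is rigid, and for every $\chi \in \mathcal{X}$ we have
$$
\Sel(E_{A',B'}, \chi) \cong
\begin{cases}
\Sel(E_{A,B}, \chi; r, j) &\textup{if } \chi(r) = \epsilon, \\
\Sel(E_{A,B}, \chi) &\textup{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
Rigidity follows as in Lemma \ref{lRigid}. Put $\Sigma := S \cup R \cup \{r, \infty\}$. By Lemma \ref{lAdd}(iii) and Lemma \ref{lAdm}(b), the two sides have the same local conditions at $\Sigma$. If $\chi^2 \neq 1$, then all other local conditions are unramified by Lemma \ref{lLocal}(b), and the two sides are equal.

Suppose that $\chi^2 = 1$. Let $V \subseteq \Q^\ast/\Q^{\ast 2}$ be generated by the $\Sigma$-units and the products $q_iq_l$. Define $V'$ in the same way with the $q_i'$. For a class $c$ on the right hand side, $c_1$ is a square at $m_1$ and $c_2$ is a square at $m_2$. By $(R2)$ and $(R3)$, all components of $c$ therefore lie in $V$. Similarly, classes on the left hand side have components in $V'$.

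Let $\iota: V \to V'$ be induced by $q_i \mapsto q_i'$. It preserves restrictions at $\Sigma$ by Lemma \ref{lAdd}(ii). It sends the value of $L_iL_l$ at $(A, B)$ to its value at $(A', B')$. Consequently it matches the Kummer classes of the $2$-torsion points of the two curves twisted by $\chi$.

Fix $i$. The group $V$ is generated by the $\Sigma$-units, the products $L_lL_{l'}$ with $l, l' \neq i$, and one class of odd valuation at $q_i$. By quadratic reciprocity, a $\Sigma$-unit has the same symbol modulo $q_i$ and modulo $q_i'$. On the line $L_i = 0$, the product $L_lL_{l'}$ is a square times a fixed $S$-unit. Hence $\iota$ is compatible with an isomorphism
$$
\Q_{q_i}^\ast/\Q_{q_i}^{\ast 2} \cong \Q_{q_i'}^\ast/\Q_{q_i'}^{\ast 2}
$$
that preserves valuations. This isomorphism matches the local conditions, by Lemma \ref{lMult}(c) if $i \leq 3$ and by \eqref{eTwisting} if $i = 4$.
\end{proof}

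\section{Proof of Theorem \ref{tChar}}
\label{sProof}
\subsection{Ordering the characters}
Let $\mathcal{X}' := \mathcal{X}$ if $G$ is procyclic, and let $\mathcal{X}' := \mathcal{X} - \{1\}$ if $L = \Q(\mu_{2^\infty})$. To a character $\chi \in \mathcal{X}'$ of height $h$, we attach a pair $(g_\chi, \epsilon_\chi) \in G \times \{\pm 1\}$ by the table
$$
\begin{array}{|c|c|c|c|}
\hline G & \text{height} & g_\chi & \epsilon_\chi \\
\hline \text{procyclic} & h \neq 2 & \gamma^h & 1 \\
\hline \text{procyclic} & h = 2 & \gamma & -1 \\
\hline \Z_2^\ast & h \geq 2 & -5^{h/2} & -\chi(-1) \\
\hline \Z_2^\ast & h = 1 & 5 & 1 \\ \hline
\end{array}
$$

\begin{lemma}
\label{lOrder}
The element $g_\chi$ generates an open subgroup, and $\chi(g_\chi) = \epsilon_\chi$. Moreover:
\begin{itemize}
\item[(a)] If $\chi'(g_\chi) = \epsilon_\chi$, then the height of $\chi'$ divides $h$, so $\chi' \in \mathcal{X}$. If in addition $\chi' \in \mathcal{X}'$ has height $h$, then $\ker \chi' = \ker \chi$.
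\item[(b)] At most two characters in $\Psi$ are trivial on $g_\chi$.
\item[(c)] If $\chi$ has order $2$, then $\epsilon_\chi = -1$ or $\chi$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
If $G$ is procyclic, then the height of a character is its order, which determines its kernel. All claims are then immediate.

In the third row, $\chi'(g_\chi) = \epsilon_\chi$ means that $\chi'(5)^{h/2} = \chi(-1)\chi'(-1)$. So either $\chi'$ has height $h$ and the parity of $\chi$, in which case it is an odd power of $\chi$, or its height divides $h/2$. In the last row, $\chi$ is the odd character of conductor $4$ and $\chi' \in \{1, \chi\}$. Finally, (b) holds in these two rows because $|\Psi| = 4$ and $g_\chi$ is not a square.
\end{proof}

\subsection{Reducing ranks}
We call a pair \emph{minimal at $\chi$} if
$$
\dim \Sel(E, \chi) \leq
\begin{cases}
t(\chi) &\text{if } \chi \neq 1, \\
3 &\text{if } \chi = 1.
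\end{cases}
$$

\begin{proposition}
\label{pReduce}
Let $\chi \in \mathcal{X}'$, and let $(A, B)$ be a rigid pair that is not minimal at $\chi$. Then there are $j$ and $r$ as in Proposition \ref{pStep}, with $r$ of class $g_\chi$ and $\epsilon = \epsilon_\chi$, such that $\Sel(E, \chi; r, j)$ is a proper subgroup of $\Sel(E, \chi)$.
\end{proposition}

\begin{proof}
Write $g := g_\chi$ and $\epsilon := \epsilon_\chi$. Choose a number field $K_0 \subseteq L$ through whose Galois group $\chi$ and all of $\Psi$ factor. We take it so large that every prime $r \nmid N$ whose Frobenius agrees with $g$ on $K_0$ has class $g$. Put
$$
\mathcal{G}_j := \langle \Psi, m_1, m_2, J_j \rangle \subseteq \Q^\ast/\Q^{\ast 2}, \qquad K_j := K_0\big(\sqrt{\mathcal{G}_j}\big).
$$
The five classes in $\{m_1, m_2\} \cup J_j$ have linearly independent vectors of valuations modulo $2$ at the primes
\begin{equation}
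\label{ePrimes}
m_1, \ m_2, \ q_1, \ q_2, \ q_3, \ \ell_1, \ \ell_2.
\end{equation}
These primes are unramified in $K_0$, so $\Gal(K_j/\Q) = \Gal(K_0/\Q) \times (\Z/2\Z)^5$.

Let $\sigma_j \in \Gal(K_j/\Q)$ act as $g$ on $K_0$, fix $\sqrt{m_1}$ and $\sqrt{m_2}$, and multiply $\sqrt{u}$ by $\epsilon$ for each $u \in J_j$. All but finitely many primes $r$ with Frobenius $\sigma_j$ have class $g$ and satisfy the hypotheses of Proposition \ref{pStep}. It remains to find one to which Lemma \ref{lLower} applies.

\subsubsection*{Characters whose order is not a power of $2$}
By Lemma \ref{lDual}, there are non-zero classes $c \in \Sel(E, \chi)$ and $c^\ast \in \Sel^\ast(E, \chi)$. Each has at most one vanishing component, so we may choose $j$ with $c_j \neq 0$ and $c_j^\ast \neq 0$.

The modules $M_\fp$ and $M_\fp^\vee$ are simple and of order at least $4$. The abelian group $\Gal(K_j/\Q)$ acts non-trivially on them, so its cohomology with these coefficients vanishes. Hence $c_j$ and $c_j^\ast$ restrict to surjective homomorphisms on $G_{K_j}$.

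It follows that each of the two cocycles vanishes on at most a quarter of the coset of $G_{K_j}$ above $\sigma_j$. The Chebotarev density theorem gives infinitely many $r$ with Frobenius $\sigma_j$ at which both are non-trivial.

\subsubsection*{Characters of $2$-power order}
Now the components of a Selmer class are square classes, and Lemma \ref{lDual} allows us to take $c^\ast = c$. Let $I_j \subseteq \mathcal{G}_j$ consist of the classes whose square root is fixed by $\sigma_j$. A square class outside $I_j$ is non-trivial at infinitely many primes with Frobenius $\sigma_j$. So we are done unless
\begin{equation}
\label{eStuck}
c_j \in I_j \quad \text{for all } c \in \Sel(E, \chi) \text{ and all } j \in \{1, 2, 3\}.
\end{equation}
We will show that \eqref{eStuck} forces $(A, B)$ to be minimal at $\chi$.

First suppose that $\chi$ has order at least $4$. By Lemma \ref{lLocal}(b) and Lemma \ref{lAdm}(b), Selmer classes are unramified at the primes \eqref{ePrimes}. So each $c_j$ lies in $\Psi$ and is trivial on $g$. Lemma \ref{lOrder}(b) gives $\dim \Sel(E, \chi) \leq 2$, as required.

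Now suppose that $\chi^2 = 1$. The primes in $Z \cup \{q_4\}$ are twisting primes of $E_\chi$. By \eqref{eTwisting}, we have
$$
\Sel(E, \chi) = \delta(E_\chi[2]) \oplus \Sel^0,
$$
where $\Sel^0$ consists of the classes that are trivial at $q_4$. Let $c \in \Sel^0$. Since $c_j \in \mathcal{G}_j$ has even valuation at $q_4$, we may write
$$
c_j = \psi_j \, s_j^{b_j} \, \mu_j \, \eta_j^{a_j}, \qquad \psi_j \in \Psi, \quad \mu_j \in \langle m_1, m_2 \rangle, \quad a_j, b_j \in \{0, 1\}.
$$

At every $z \in Z$, the class $c$ is unramified, and hence trivial. Moreover, $\eta_j$ is a square modulo $z$ by $(F2)$, and so is $\mu_j$ by $(R2)$ and quadratic reciprocity. By the choice of $Z$, we obtain $\psi_j s_j^{b_j} = 1$.

Since $c_1$ is trivial at $m_1$ and $\eta_1$ has even valuation there, we have $\mu_1 \in \{1, m_2\}$. At $q_4$, the classes $c_1$ and $\eta_1$ are trivial, whereas $m_2$ is a non-square by $(R3)$. Thus $\mu_1 = 1$, and likewise $\mu_2 = 1$. Taking valuations in the relation $c_1c_2c_3 = 1$ now gives $\mu_3 = 1$ and $a_1 = a_2 = a_3$.

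We conclude that the only possible non-trivial element of $\Sel^0$ is $\eta := (\eta_1, \eta_2, \eta_3)$. This proves minimality for $\chi = 1$.

If $\chi$ has order $2$, we must also exclude $\eta$. The element $\sigma_1$ multiplies $\sqrt{\eta_1}$ by $\epsilon^3$, so \eqref{eStuck} excludes $\eta$ when $\epsilon = -1$. Otherwise $\chi$ is odd by Lemma \ref{lOrder}(c). As $\eta_1 < 0$, Lemma \ref{lAdm}(c) then excludes $\eta$.
\end{proof}

\subsection{The final step}
\begin{proof}[Proof of Theorem \ref{tChar}]
Choose one character in $\mathcal{X}'$ for each kernel that occurs, and list these characters as $\chi_1, \dots, \chi_w$ in order of non-increasing height. Start from the rigid pair of Lemma \ref{lRigid}.

Suppose that we have reached a rigid pair that is minimal at $\chi_1, \dots, \chi_{i-1}$. If it is not minimal at $\chi_i$, we add the prime given by Proposition \ref{pReduce}. By Proposition \ref{pStep}, the Selmer group of $\chi_i$ becomes smaller. By Lemma \ref{lOrder}(a), the Selmer groups of $\chi_1, \dots, \chi_{i-1}$ keep their sizes. So after finitely many steps, we have a pair that is minimal at all of $\chi_1, \dots, \chi_w$. Let $E$ be its curve.

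By \eqref{eRankBound}, the group $E_\chi(\Q)$ is finite for every $\chi \in \mathcal{X} - \{1\}$. Now let $\chi \notin \mathcal{X}$. Then $\chi(m_1), \chi(m_2) \neq 1$, and Lemma \ref{lOrder}(a) gives $\chi(r) \neq \epsilon_r$ for all other auxiliary primes. So $E_\chi(\Q)$ is finite by Proposition \ref{pTail}. This proves (i).

Part (ii) follows from Lemma \ref{lAdm}(a) and, when $G$ is procyclic, from minimality at the trivial character. Part (iii) holds for the primes in $Z \cup \{q_4\}$.

Finally, at each step the $q_i$ may be chosen larger than any prescribed bound. Since $q_1$ divides the denominator of $j(E)$, we obtain infinitely many $j$-invariants.
\end{proof}

\appendix
\section{Additive combinatorics}
\label{sApp}
A system of four forms with pairwise independent linear parts has complexity at most $2$. The next statement is therefore a case of \cite[Corollary 1.7]{GT}.

\begin{theorem}[Green--Tao]
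\label{tGT}
Let $f_1, \dots, f_4 \in \Z[x, y]$ be affine linear forms whose linear parts are pairwise linearly independent and have non-negative coefficients. Suppose that no prime divides $\prod_i f_i(x, y)$ for all $(x, y) \in \Z^2$. Then for large $H$, there are $\gg H^2/(\log H)^4$ integer points in $[1, H]^2$ at which all the $f_i$ are prime.
\end{theorem}

We use it in the following form, with $L_1, \dots, L_4$ as in Section \ref{sFam}.

\begin{corollary}
\label{cGT}
Let $\Sigma$ be a finite set of primes containing $2$ and $3$. For each $p \in \Sigma$, let $(A_p, B_p) \in \Z_p^2$ be a point at which no $L_i$ vanishes, and put
$$
\kappa_i := \prod_{p \in \Sigma} p^{v_p(L_i(A_p, B_p))}.
$$
Then there are positive integers $A, B$, with $(A, B)$ arbitrarily close to $(A_p, B_p)$ for all $p \in \Sigma$, such that the four numbers $L_i(A, B)/\kappa_i$ are distinct and arbitrarily large primes.
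\end{corollary}

\begin{proof}
Let $W$ be a large power of $\prod_{p \in \Sigma} p$. Choose positive integers $A_1, B_1$ with $(A_1, B_1) \equiv (A_p, B_p) \bmod W\Z_p$ for all $p \in \Sigma$. The forms
$$
f_i(x, y) := L_i(A_1 + Wx, B_1 + Wy)/\kappa_i
$$
have integer coefficients, and their values are prime to $\Sigma$. Modulo a prime $p \notin \Sigma$, they vanish on four lines, which do not cover $\FF_p^2$ because $p \geq 5$. So Theorem \ref{tGT} applies. Only $O(H)$ points in $[1, H]^2$ make two of the $f_i$ equal, or one of them smaller than a given bound.
\end{proof}

\end{document}
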